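# A short proof of the aggregation theorem for regular variation on subcones

Claude

*Autonomous unpublished manuscript*

**Abstract.** Das and Fasen-Hartmann determined the tail of a sum of two independent heavy-tailed vectors on the cone where at least $i$ coordinates are positive. We derive their limit theorem from one exact identity and the fact that products of weakly convergent measures converge weakly. There are no error terms to estimate. The proof needs fewer hypotheses and identifies the limit as a sum of convolutions. We also show that two side assertions in the original statement are false, and give conditions under which the sum is again of the same class.

## 1. The theorem and what is new

### Setting

For $z\in\mathbb R_+^d=[0,\infty)^d$, let $z_{(1)}\ge\dots\ge z_{(d)}$ be the ordered coordinates, and put $z_{(0)}=\infty$. Let
$$E_m=\{z:z_{(m)}>0\},\qquad 0\le m\le d.$$
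The space $\mathbb M(E_m)$ consists of the Borel measures on $E_m$ that are finite on $\{z_{(m)}>\delta\}$ for every $\delta>0$. We regard them as measures on $\mathbb R_+^d$.

A *test function* for $E_m$ is a bounded continuous function on $\mathbb R_+^d$ that vanishes on $\{z_{(m)}\le\delta\}$ for some $\delta>0$. Convergence in $\mathbb M(E_m)$ means convergence of the integrals of all test functions [5]. For $m=0$ this is weak convergence.

A *rectangle* is a set $R_S=\{z:z_j>a_j\text{ for all }j\in S\}$, where $S\subseteq\{1,\dots,d\}$ and all $a_j>0$. Rectangles in the same formula share their thresholds $a_j$. The convolution $\mu*\nu$ is the image of $\mu\otimes\nu$ under addition.

### Statement

Let $X,Y$ be independent random vectors in $\mathbb R_+^d$, and fix $i\in\{1,\dots,d\}$. Let $u_m,v_m,r$ be positive functions satisfying the following as $t\to\infty$.

- **(H1)** For $1\le m\le i$, we have $u_m(t)\,\mathbf P(X/t\in\cdot)\to\mu_m$ and $v_m(t)\,\mathbf P(Y/t\in\cdot)\to\nu_m$ in $\mathbb M(E_m)$. Zero limits are allowed.

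Put $u_0=v_0=1$, and let $\mu_0=\nu_0$ be the unit mass at the origin. Then (H1) also holds for $m=0$.

- **(H2)** For $0\le m\le i$, we have $r(t)/(u_m(t)v_{i-m}(t))\to c_m\in[0,\infty)$.
- **(H3)** For $0<m<i$, either $c_m=0$ or $u_m(t)/u_{m+1}(t)\to0$.

**Theorem 1.** *Under (H1)–(H3),*
$$r(t)\,\mathbf P\Big(\frac{X+Y}{t}\in\cdot\Big)\longrightarrow\rho:=\sum_{m=0}^i c_m\,(\mu_m*\nu_{i-m})\big|_{E_i}\quad\text{in }\mathbb M(E_i),\tag{1}$$
*where terms with $c_m=0$ are omitted. The limit is the unique measure on $E_i$ such that, for all rectangles with $|S|\ge i$,*
$$\rho(R_S)=c_0\nu_i(R_S)+c_i\mu_i(R_S)+\sum_{m=1}^{i-1}c_m\sum_{\substack{J\subseteq S\\|J|=m}}\mu_m(R_J)\,\nu_{i-m}(R_{S\setminus J}).\tag{2}$$

### The theorem of Das and Fasen-Hartmann

All numbering and comments concerning [1] refer to its arXiv version. I have not compared the text of the 2026 journal version.

A vector $Z$ is *multivariate regularly varying* (MRV) on $E_m$ with index $\alpha_m$ if $t\,\mathbf P(Z/b_m(t)\in\cdot)$ has a nonzero limit in $\mathbb M(E_m)$, where $b_m$ is regularly varying with index $1/\alpha_m$. As in [1], we use the equivalent normalisation $b_m^\leftarrow(t)\,\mathbf P(Z/t\in\cdot)$. One passes between the two by the standard substitution based on $b(b^\leftarrow(t))\sim b^\leftarrow(b(t))\sim t$ [4, Theorem 1.5.12].

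The vector is *adapted-MRV* with depth $\Delta$ if it is MRV on $E_1,\dots,E_\Delta$ and, for $m>\Delta$, the limit is zero with $b_m^\leftarrow(t)=t^{m(\alpha_1+\gamma)}$. Here $\gamma\in(0,\alpha_1/d)$ is fixed, and one writes $\alpha_m=\infty$ for $m>\Delta$. In [1] this *null convergence* is required on rectangles. That is equivalent, since $\{z_{(m)}>\delta\}$ is a finite union of rectangles.

Theorem 3.1 of [1] concerns independent adapted-MRV vectors $X,Y$ with parameters $\alpha_m^{(k)},b_m^{(k)},\Delta_k$ for $k=1,2$, each with tail equivalent marginals. Thus (H1) holds with $u_m=b_m^{(1)\leftarrow}$ and $v_m=b_m^{(2)\leftarrow}$. At each level $i$ it takes $r=u_Iv_{i-I}$, where $I=I(i)$ selects a product of smallest order, and defines $c_m$ by (H2). It assumes (H3) for both $u$ and $v$. Its assertions are:

- **(a)** At every level $i$, the sum has the scaling $b_i^\leftarrow=r$, the limit measure (2), and the index $\alpha_i=\alpha_I^{(1)}+\alpha_{i-I}^{(2)}$. The two end terms of (2) are written here as in [1, Lemma B.3].
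- **(b)** The last level $\Delta^\oplus$ with a nonzero limit is at most $\min(\Delta_1+\Delta_2,d)$.
- **(c)** The limits again fit the definition of adapted-MRV, and $\Delta^\oplus\ge\max(\Delta_1,\Delta_2)+1$.

The proof in [1] addresses (a), and Theorem 1 gives (a) in full. If $\rho=0$, then (1) is null convergence with scaling $b_i$. If $\rho\ne0$, it is regular variation with the index of $r$, which equals $\alpha_I^{(1)}+\alpha_{i-I}^{(2)}$ whenever that number is finite.

Theorem 1 also gives (b): for $i>\Delta_1+\Delta_2$, every convolution in (1) has a zero factor.

Both parts of (c) are false under the stated hypotheses. Section 3 gives counterexamples and a corrected statement.

### Previous proofs and the simplification

The only earlier proof of (a) that I know is the one in [1]. It has four parts:

1. A relative compactness argument shows that rectangles determine convergence (Proposition 2.7).
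2. Certain products of tail probabilities are shown to be negligible (Lemma B.1).
3. For $|S|=i$, an $\varepsilon$-decomposition over pairs of subsets gives an upper bound, and inclusion–exclusion gives a lower bound (Lemma B.2).
4. The case $|S|>i$ is treated separately, using Lemma B.3 and "similar elaborate calculations" that are omitted.

The new ingredient here is the exact decomposition (3) into product sets. It removes the convergence-determining class, the separate upper and lower bounds, the remainder terms, and the case distinction. It also constructs the limit measure, rather than prescribing its values on rectangles. Tail equivalence of the marginals is not needed, and Section 4 shows that convergence holds even without (H3).

Finding a joint limit and pushing it forward by addition is classical for $i=1$ [6, Section 7.3]. For related uses of product measures see [5], [7, Section 2] and [2, Section 3.6]. We use none of those results. The comparison of neighbouring rates in Step 3 is in the spirit of [1, Lemma B.1], but here it serves only to evaluate the limit on rectangles.

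## 2. Proof of Theorem 1

We use two textbook facts about weak convergence.

**(W1)** If $\lambda_t\to\lambda$ in $\mathbb M(E_m)$, and $A\subseteq\{z_{(m)}>\delta\}$ is a Borel set with $\lambda(\partial A)=0$, then $\lambda_t|_A\to\lambda|_A$ weakly.

Indeed, multiplying by a nonnegative test function equal to $1$ on $A$ gives weakly convergent finite measures. For these, the integrals of bounded, almost everywhere continuous functions converge [3, Theorem 2.7].

**(W2)** If two families of finite measures on $\mathbb R_+^d$ converge weakly, then their products converge weakly to the product of the limits.

After normalisation this is [3, Theorem 2.8]. If one limit is zero, the total mass of the product tends to zero.

Throughout, $\delta>0$ avoids the countably many values for which some $\mu_m$ or $\nu_m$ charges a set $\{z_{(k)}=\delta\}$. Put
$$B_m=\{z:z_{(m)}>\delta\},\qquad A_m=B_m\setminus B_{m+1}\quad(0\le m<i),\qquad A_i=B_i.$$
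These are continuity sets for all the limit measures. The sets $A_0,\dots,A_i$ partition $\mathbb R_+^d$ by the number of coordinates exceeding $\delta$, counted up to $i$.

**Step 1: an exact identity.** Let $f\ge0$ be a test function for $E_i$, and take $\delta$ so small that $f=0$ on $\{z_{(i)}\le2\delta\}$. If $f(x+y)\neq0$, then at least $i$ of the $2d$ coordinates of $x$ and $y$ exceed $\delta$. In that case $x\in A_m$ forces $y\in B_{i-m}$. Hence
$$f(x+y)=\sum_{m=0}^i f(x+y)\,\mathbf 1_{A_m}(x)\,\mathbf 1_{B_{i-m}}(y).\tag{3}$$
By independence, and then by (H1), (H2), (W1) and (W2),
$$\begin{aligned}
r(t)\,\mathbf E f\Big(\frac{X+Y}t\Big)
&=\sum_{m=0}^i\frac{r(t)}{u_m(t)v_{i-m}(t)}\int_{A_m\times B_{i-m}}f(x+y)\;u_m(t)\mathbf P\big(\tfrac Xt\in dx\big)\;v_{i-m}(t)\mathbf P\big(\tfrac Yt\in dy\big)\\
&\longrightarrow\sum_{m=0}^i c_m\int_{A_m\times B_{i-m}}f(x+y)\,\mu_m(dx)\,\nu_{i-m}(dy)<\infty.
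\end{aligned}\tag{4}$$

**Step 2: removing $\delta$.** We have
$$c_m\,\mu_m(E_{m+1})=0\qquad(0\le m<i).\tag{5}$$
This is clear if $m=0$ or $c_m=0$. Otherwise (H3) gives, for every admissible $\delta$,
$$\mu_m(B_{m+1})=\lim_{t\to\infty}\frac{u_m(t)}{u_{m+1}(t)}\cdot u_{m+1}(t)\,\mathbf P(X/t\in B_{m+1})=0.$$

By (5), we may replace $A_m$ by $B_m$ in the limit in (4). That limit does not depend on $\delta$, because the left side does not. As $\delta\downarrow0$, the sets $B_m\times B_{i-m}$ increase to $E_m\times E_{i-m}$. By monotone convergence, the limit equals $\int f\,d\rho$. It is finite for every nonnegative test function, so $\rho\in\mathbb M(E_i)$. This proves (1).

**Step 3: values on rectangles.** The terms $m=0$ and $m=i$ of $\rho$ are $c_0\nu_i$ and $c_i\mu_i$. Let $0<m<i$ with $c_m>0$, and put $n=i-m$. Compute the limit of
$$r(t)\,\mathbf P(X/t\in B_m)\,\mathbf P(Y/t\in B_{n+1})$$
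once with the rates $u_m,v_n$ and once with $u_{m-1},v_{n+1}$. By (5),
$$c_m\,\mu_m(B_m)\,\nu_n(B_{n+1})=c_{m-1}\,\mu_{m-1}(B_m)\,\nu_{n+1}(B_{n+1})=0.$$
Let $\delta\downarrow0$ and use (5) once more. It follows that, for $\mu_m\otimes\nu_n$-almost every $(x,y)$, the vector $x$ has exactly $m$ nonzero coordinates and $y$ has exactly $n$. For such a pair and $|S|\ge i$,
$$\mathbf 1_{R_S}(x+y)=\sum_{J\subseteq S,\ |J|=m}\mathbf 1_{R_J}(x)\,\mathbf 1_{R_{S\setminus J}}(y).$$
Indeed, both sides vanish unless the supports of $x$ and $y$ partition $S$, and then only $J=\operatorname{supp}x$ can contribute. Integrating gives (2).

Finally, the rectangles with $|S|\ge i$ form a $\pi$-system of sets of finite $\rho$-measure. The set $E_i$ and each set $E_i\cap\{z_j>a\}$ with $a>0$ are countable unions of them. So they generate the Borel sets of $E_i$ and determine $\rho$. ∎

This completes the proof of (a) and (b). The remaining sections are supplements.

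## 3. The side assertions (c)

Let $V_a$ be a Pareto variable, with $\mathbf P(V_a>t)=t^{-a}$ for $t\ge1$, and let $W_a=2^{\lceil\log_2V_a\rceil}$. Then $\mathbf P(W_a>t)=2^{-an}$ for $2^n\le t<2^{n+1}$. This tail has order $t^{-a}$ but is not regularly varying.

If $Z$ is MRV on $E_m$, then $\mathbf P(Z_{(m)}>t)$ is regularly varying, by homogeneity of the limit measure. Below, $e_j$ are the unit vectors, $\gamma=1/4$, and all random choices are independent.

**Example 1: the sum need not be adapted-MRV.** Let $d=4$. Let $X,Y$ be independent copies of a uniform choice among the six vectors
$$V_2e_1,\quad V_2e_2,\quad V_2e_3,\quad V_2e_4,\quad V_3(e_1+e_2),\quad W_4(e_3+e_4).$$
They are adapted-MRV of depth $2$, with rates $t^2,t^3,t^{27/4},t^9$. All marginal tails are asymptotic to $t^{-2}/6$, and all hypotheses of [1, Theorem 3.1] hold. For $t\geq1$,
$$\mathbf P\big((X+Y)_{(4)}>t\big)=\tfrac1{18}\,t^{-3}\,\mathbf P(W_4>t).$$
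This is not regularly varying, so the sum is not MRV on $E_4$. Its order is $t^{-7}$, whereas null convergence would require $o(t^{-8})$, since the sum has first index $2$. So $X+Y$ is not adapted-MRV for any choice of parameters.

**Example 2: the lower bound on $\Delta^\oplus$ fails.** The bound is impossible when $\Delta_1=d$, but it also fails when the claimed range is nonempty. Let $d=3$. Choose

- $X$ uniformly among $V_1e_1,\ V_1e_2,\ V_1e_3,\ V_4(e_1+e_2)$;
- $Y$ uniformly among $V_1e_1,\ V_1e_2,\ V_1e_3,\ W_4(e_1+e_2+e_3)$.

Then $\Delta_1=2$ with rates $t,t^4,t^{15/4}$, and $\Delta_2=1$ with rates $t,t^{5/2},t^{15/4}$. All marginal tails are asymptotic to $1/(4t)$. We have $u_1/u_2\to0$ and $v_1/v_2\to0$, and $c_2=0$ at level $3$. So the hypotheses hold, and (c) asserts $\Delta^\oplus=3$. However,
$$\mathbf P\big((X+Y)_{(3)}>t\big)=\tfrac14\mathbf P(W_4>t)+\tfrac1{16}t^{-5}$$
is not regularly varying.

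The following corrected statement covers the two regimes of indices considered in [1, Sections 3.1 and 3.2].

**Proposition 2.** *In the setting of [1, Theorem 3.1], suppose that either $\Delta_1=\Delta_2=d$, or $\alpha_m^{(k)}=m\alpha$ for all $m\le\Delta_k$ and $k=1,2$. Suppose also that $\mu_m(R_J)>0$ whenever $1\le|J|=m\le\Delta_1$. Then $X+Y$ is adapted-MRV with $\Delta^\oplus=\min(\Delta_1+\Delta_2,d)$.*

The positivity condition holds, for example, if $\Delta_1=1$ or if $X$ is exchangeable.

*Proof.* In the second regime, $u_mv_{i-m}$ has index $i\alpha$ if $m\le\Delta_1$ and $i-m\le\Delta_2$, and a larger index otherwise. So in both regimes $\mu_I$ and $\nu_{i-I}$ are nonzero when $i\le\Delta_1+\Delta_2$. Also $c_I=1$.

For such $i$, if $I\in\{0,i\}$ then $\rho\ne0$ at once. Otherwise choose a rectangle with $|K|=i-I$ and $\nu_{i-I}(R_K)>0$, and a set $J$ of size $I$ disjoint from $K$. Then (2) gives $\rho(R_{J\cup K})>0$.

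If $i>\Delta_1+\Delta_2$, we are in the second regime. Then $\rho=0$ and $r$ has index greater than $i\alpha$. Hence null convergence holds at the rate $t^{i(\alpha+\gamma')}$ for all small $\gamma'>0$. ∎

## 4. Convergence without (H3)

Step 1 did not use (H3), so that hypothesis affects only the form of the limit.

**Theorem 3.** *Assume only (H1) and (H2), and let $\mu_m^\circ$ be the restriction of $\mu_m$ to $E_m\setminus E_{m+1}$. Then*
$$r(t)\,\mathbf P\Big(\frac{X+Y}t\in\cdot\Big)\longrightarrow c_i\mu_i+\sum_{m=0}^{i-1}c_m\,(\mu_m^\circ*\nu_{i-m})\big|_{E_i}\quad\text{in }\mathbb M(E_i).$$

*Proof.* The set $U_m=E_m\times E_{i-m}$ is open in $\mathbb R_+^{2d}$, and each of its compact subsets lies in $B_m\times B_{i-m}$ for small $\delta$. By (W1) and (W2), the measures $r(t)\,\mathbf P((X,Y)/t\in\cdot)$ converge vaguely on $U_m$ to $c_m\,\mu_m\otimes\nu_{i-m}$.

Vague limits are unique, so these limits agree on overlaps. They are therefore restrictions of a single measure $\Lambda$ on $U=\bigcup_mU_m$. By (3), the finite limit in (4) equals $\int_Uf(x+y)\,d\Lambda$. Splitting $U$ into the disjoint sets $(E_m\setminus E_{m+1})\times E_{i-m}$ for $m<i$, together with $E_i\times E_0$, gives the stated formula. ∎
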